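\documentclass[12pt]{article}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Thm}{Theorem}
\newtheorem{Lm}{Lemma}[section]
\newtheorem{Def}[Lm]{Definition}
\newtheorem{Prop}[Lm]{Proposition}

\newcommand{\Diff}{\operatorname{Diff}^1(M)}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\Ws}{W^{\mathrm{s}}}
\newcommand{\Wu}{W^{\mathrm{u}}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}

\title{Non-hyperbolic ergodic measures with full support: a proof by Baire category}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

{\renewcommand{\thefootnote}{}
\footnotetext{Keywords: Baire category, dominated splitting, homoclinic class, periodic measure, zero Lyapunov exponent.}}

\begin{abstract}
We give a short proof of a theorem of Bonatti, D\'\i az, and Gorodetski: for a $C^1$-generic diffeomorphism, a homoclinic class with a dominated splitting $E\oplus F\oplus G$, $\dim F=1$, and with saddles of indices $\dim E$ and $\dim E+1$ is the support of a non-hyperbolic ergodic measure. The proof has no inductive construction. We show that, among the limits of periodic measures of these two indices whose mean central exponent is zero, the generic one is ergodic and fully supported.
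\end{abstract}

\section{Introduction}

Suppose that an invariant line field on a transitive set is contracted along one periodic orbit and expanded along another. Is there an ergodic measure for which it is neither contracted nor expanded? Can this measure be spread over the whole set? A suitable average of the two periodic measures has zero mean exponent, but it is not ergodic. We show that, in homoclinic classes of $C^1$-generic diffeomorphisms, Baire's theorem recovers ergodicity from such averages and gives full support as well.

Let $f$ be a diffeomorphism of a closed Riemannian manifold $M$. An ergodic measure of $f$ is \emph{non-hyperbolic} if zero is one of its Lyapunov exponents. We denote periodic \emph{orbits} by capital letters and write $\mu_P$ for the invariant probability measure on the orbit $P$. The \emph{index} $\ind(P)$ of a hyperbolic orbit is the dimension of its stable manifold. Two hyperbolic orbits are \emph{homoclinically related} if the unstable manifold of each has a point of transverse intersection with the stable manifold of the other. Their indices are then equal. The \emph{homoclinic class} $H(P)$ is the closure of the union of the orbits related to $P$. It is \emph{transitive}, that is, it is the $\omega$-limit set of one of its points.

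\begin{Def}[Domination]
A $Df$-invariant splitting $V\oplus W$ of $TM$ over a compact invariant set, with fibers of constant dimensions, is \emph{dominated} if there is $k\ge1$ such that $\|Df^k v\|<\frac12\|Df^k w\|$ for all unit vectors $v\in V$, $w\in W$ with the same base point. A splitting $E\oplus F\oplus G$ is dominated if $E\oplus(F\oplus G)$ and $(E\oplus F)\oplus G$ are.
\end{Def}

D\'\i az and Gorodetski \cite{DG} found non-hyperbolic ergodic measures in the generic homoclinic classes that contain saddles of different indices. Our purpose is to reprove the following refinement, which is the main result of \cite{BDG}.

\begin{Thm}[Bonatti, D\'\i az, Gorodetski]\label{t.main}
Let $\dim M\ge3$. For every $f$ in a residual subset $\cR$ of $\Diff$ the following holds. Let $H$ be a homoclinic class of $f$ such that
\begin{itemize}
\item there is a dominated splitting $T_HM=E\oplus F\oplus G$ with $\dim F=1$,
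\item both $\dim E$ and $\dim E+1$ are indices of saddles in $H$.
\end{itemize}
Then $f$ has a non-hyperbolic ergodic measure $\mu$ with $\supp\mu=H$.
\end{Thm}

The class need not be isolated, and the bundles $E$ and $G$ need not be uniformly hyperbolic.

The earlier proofs of such results that we know build the measure through infinitely many time scales. The proof in \cite{BDG} follows the method of Gorodetski, Ilyashenko, Kleptsyn, and Nalsky \cite{GIKN}. It produces a sequence of periodic orbits, each shadowing the previous one with summable errors. This requires a quantitative unfolding of heterodimensional cycles, taken from \cite{DG}, in which every step prepares a cycle for the next one. The method of \cite{GIKN} also underlies the later extensions: Cheng, Crovisier, Gan, Wang, and Yang \cite{CCGWY} removed the hypothesis of domination, and D\'\i az, Gelfert, Wang, and Yang \cite{DGWY} realized each interior vector of the periodic Lyapunov spectrum by a fully supported ergodic measure. A second method, due to Bochi, Bonatti, and D\'\i az \cite{BBD,BDB}, controls Birkhoff sums at all scales by means of blenders and flip-flop families, and applies to open sets of diffeomorphisms.

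We use neither method. Let $\cC$ be the closure of the set of periodic measures in $H$ of the two given indices, and let $\cC_0\subset\cC$ be the set where the mean exponent along $F$ vanishes. The proof has two steps.
\begin{itemize}
\item \emph{If $\cC$ is convex, then a generic measure of $\cC_0$ is ergodic and has support $H$.} A periodic measure close to $\cC_0$ is moved into $\cC_0$ by mixing it with a small amount of a fixed measure. The mixture is still almost ergodic, and this is all that Baire's theorem needs.
\item \emph{The set $\cC$ is convex.} Closing a single cycle gives periodic orbits that divide their time between two saddles in any prescribed proportion. The maximal ergodic theorem shows that these orbits belong to $H$.
\end{itemize}
In particular, we need no normal form for the cycle and no estimate on the size of the perturbation. Besides classical facts from hyperbolic and ergodic theory, we quote only Hayashi's connecting lemma and the theorem of Bonatti and Crovisier that generic homoclinic classes are chain recurrence classes.

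The closest antecedent of this proof is the work of Abdenur, Bonatti, and Crovisier \cite{ABC}. Following the category arguments of Parthasarathy \cite{Pa} and Sigmund \cite{S}, they obtain fully supported ergodic measures on homoclinic classes, but do not prescribe an exponent. They also prove that, generically, the closure of the set of all periodic measures of a class is convex \cite[Theorem 3.10]{ABC}. That theorem could replace our second step. We do not use it, since domination allows a short direct proof of what we need. The idea of making orbits share their time between the saddles of a cycle comes from \cite{ABCDW}, and Lemma~\ref{l.link} is a variant of the usual argument with Pliss times \cite{Pl}; compare \cite[Section 8]{ABC} and \cite{C,BBG}.

The point we add is that the category argument can be run inside a level set with no dynamical input beyond convexity. The small correcting weight used for this is the counterpart of the ``tail'' of an orbit in \cite{GIKN}. Density or residuality of ergodic measures in level sets has been obtained before by constructions with horseshoes \cite{DHT} or with the method of \cite{GIKN}, see \cite{BZ,CD,DGWY}. When ergodic measures are dense among all invariant measures, the existence of one in each intermediate level also follows from the connectedness of the extreme boundary of the Poulsen simplex \cite{LOS}.

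Section~\ref{s.baire} contains the first step, in an abstract form. In Section~\ref{s.generic} we define the set $\cR$ and obtain periodic orbits from cycles. In Section~\ref{s.main} we place these orbits in the class and finish the proof.

\section{Ergodic measures as generic points of a level set}\label{s.baire}

All measures are Borel probability measures, and spaces of measures carry the weak-$*$ topology. In this section $T$ is a continuous map of a compact metric space $K$, and $S_n\psi=\sum_{j=0}^{n-1}\psi\circ T^j$.

\subsection{Almost ergodic measures}

For $\psi\in C(K)$ and $\varepsilon>0$, let $\cU(\psi,\varepsilon)$ be the set of invariant measures $\mu$ such that
\begin{equation}\label{e.almost}
\int\Big|\frac1nS_n\psi-a\Big|\,d\mu<\varepsilon
\qquad\text{for some $n\ge1$ and some $a\in\mathbb R$.}
\end{equation}
This set is open in the space of invariant measures.

\begin{Lm}\label{l.ergodic}
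If $\mu\in\cU(\psi,1/j)$ for all $j\ge1$ and all $\psi$ in a dense subset of $C(K)$, then $\mu$ is ergodic.
\end{Lm}

\begin{proof}
If $B$ is an invariant Borel set, \eqref{e.almost} gives $|\int_B\psi\,d\mu-a\mu(B)|<\varepsilon$ and $|\int\psi\,d\mu-a|<\varepsilon$. Hence $|\int_B\psi\,d\mu-\mu(B)\int\psi\,d\mu|<2\varepsilon$. The hypothesis therefore implies $\mu|_B=\mu(B)\,\mu$. Evaluating on $B$ we get $\mu(B)=\mu(B)^2$.
\end{proof}

\subsection{Zero average and full support}

\begin{Prop}\label{p.baire}
Let $\cC$ be a compact convex set of $T$-invariant measures, let $\varphi\in C(K)$, and put $\chi(\mu)=\int\varphi\,d\mu$. Suppose that
\begin{description}
\item[1)] the ergodic measures of $\cC$ are dense in $\cC$;
\item[2)] each non-empty open subset of $K$ has positive measure for some element of $\cC$;
\item[3)] there are $\mu_-,\mu_+\in\cC$ with $\chi(\mu_-)<0<\chi(\mu_+)$.
\end{description}
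Then the compact set $\cC_0=\{\mu\in\cC:\chi(\mu)=0\}$ is non-empty, and it has a residual subset consisting of ergodic measures with support $K$.
\end{Prop}

\begin{proof}
Given $\nu\in\cC$, let $\sigma=\mu_+$ if $\chi(\nu)\le0$ and $\sigma=\mu_-$ otherwise, and set
$$
\widehat\nu=(1-\tau)\,\nu+\tau\,\sigma,
\qquad
\tau=\tau(\nu)=\frac{|\chi(\nu)|}{|\chi(\nu)|+|\chi(\sigma)|}<1.
$$
Then $\widehat\nu\in\cC_0$. In particular $\cC_0\neq\emptyset$.

We claim that $\cU(\psi,\varepsilon)\cap\cC_0$ is dense in $\cC_0$. Let $\mu\in\cC_0$ and choose ergodic measures $\nu_k\in\cC$ converging to $\mu$. Since $\chi(\nu_k)\to0$, we have $\tau(\nu_k)\to0$ and $\widehat\nu_k\to\mu$. Put $a_k=\int\psi\,d\nu_k$. By the ergodic theorem there is $n_k$ with $\int|\frac1{n_k}S_{n_k}\psi-a_k|\,d\nu_k<\varepsilon/2$. The integrand is at most $2\|\psi\|_\infty$ everywhere, so
$$
\int\Big|\frac1{n_k}S_{n_k}\psi-a_k\Big|\,d\widehat\nu_k
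\le\frac\varepsilon2+2\,\tau(\nu_k)\,\|\psi\|_\infty<\varepsilon
$$
for large $k$. This proves the claim.

For a non-empty open set $U\subset K$, the set $\cV(U)=\{\mu\in\cC_0:\mu(U)>0\}$ is open in $\cC_0$. It is also dense. Indeed, if $\nu\in\cC$ and $\nu(U)>0$, then $(1-s)\mu+s\widehat\nu\in\cV(U)$ for all $\mu\in\cC_0$ and $s\in(0,1]$.

Now intersect the sets $\cU(\psi,1/j)$ and $\cV(U)$, for $j\ge 1$, $\psi$ in a countable dense subset of $C(K)$, and $U$ in a countable basis of $K$. The intersection is residual in $\cC_0$. Its elements have support $K$, and they are ergodic by Lemma~\ref{l.ergodic}.
\end{proof}

\section{Homoclinic classes: generic properties and closing of cycles}\label{s.generic}

We write $P_g$ for the continuation of a hyperbolic periodic orbit $P$ to a nearby diffeomorphism $g$.

\subsection{The residual set}\label{ss.generic}

Recall that two points are in the same \emph{chain recurrence class} if each can be joined to the other by pseudo-orbits with arbitrarily small jumps. Let $\cR$ be the set of all $f\in\Diff$ with the following three properties.

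\begin{description}
\item[R1)] All periodic orbits of $f$ are hyperbolic, and every homoclinic class of $f$ is a chain recurrence class.
\item[R2)] If $g_k\to f$ and periodic measures of $g_k$ converge to $\mu$, then $\mu$ is a limit of periodic measures of $f$.
\item[R3)] Let $P,Q$ be periodic orbits of $f$. If $\Wu(Q_g)$ and $\Ws(P_g)$ have a transverse intersection for diffeomorphisms $g$ arbitrarily close to $f$, then so do $\Wu(Q)$ and $\Ws(P)$.
\end{description}

The set $\cR$ is residual. Property {\bf R1)} is generic by the Kupka--Smale theorem and by \cite{BC}. The other two are standard, and we recall the proofs.

For {\bf R2)}, let $O$ run over a countable basis of the space of measures on $M$. The diffeomorphisms that have a hyperbolic periodic orbit with measure in $O$ form an open set, and a generic $f$ lies on the boundary of none of these sets. This gives {\bf R2)}, because any periodic orbit can be made hyperbolic by an arbitrarily small perturbation that preserves it.

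For {\bf R3)}, fix $n$. On an open dense subset of $\Diff$ the orbits of period at most $n$ are hyperbolic, finite in number, and vary continuously. Count the ordered pairs $(Q,P)$ of such orbits for which $\Wu(Q)$ and $\Ws(P)$ have a transverse intersection. These intersections persist, so the count is lower semicontinuous. Being a locally bounded integer, it is locally constant on an open dense set. Property {\bf R3)} holds on the intersection of these sets over $n$.

\subsection{Periodic measures from cycles}

Two distinct hyperbolic periodic orbits $P,Q$ form a \emph{cycle} if $\Wu(Q)\cap\Ws(P)$ and $\Wu(P)\cap\Ws(Q)$ are both non-empty. We impose no condition on the indices or on transversality. Cycles are created with Hayashi's connecting lemma \cite{H,WX}, in the following well-known form (see \cite{BDPR}).

\begin{Lm}[Connecting lemma]\label{l.hayashi}
If two hyperbolic periodic orbits $P,Q$ of $f$ lie in the same transitive set, then there are diffeomorphisms $g$ arbitrarily $C^1$-close to $f$ with $\Wu(P_g)\cap\Ws(Q_g)\ne\emptyset$.
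\end{Lm}

Closing a cycle is elementary.

\begin{Lm}\label{l.closing}
Let $P,Q$ form a cycle for a diffeomorphism $g$, and let $t\in(0,1)$. Then $t\mu_P+(1-t)\mu_Q$ is a limit of periodic measures of diffeomorphisms converging to $g$ in $\Diff$.
\end{Lm}

\begin{proof}
Choose $x\in\Wu(Q)\cap\Ws(P)$ and $y\in\Wu(P)\cap\Ws(Q)$. Let $\Gamma$ be the union of $P$, $Q$, and the orbits of $x$ and $y$. It is compact, and $x,y$ are isolated points of $\Gamma$ lying on different non-periodic orbits.

Let $\pi$ be the period of $P$. By the Hartman--Grobman theorem, near a point of $P$ there are continuous coordinates, ranging over a product of balls, in which $g^\pi$ is a linear map $(u,v)\mapsto(Au,Bv)$ with $\|A\|<1$ and $\|B^{-1}\|<1$. Fix $a,b\ge0$ such that $g^a(x)=(u,0)$ and $g^{-b}(y)=(0,v)$ in these coordinates. For each $\ell$, the points
$$
(A^ju,\,B^{j-\ell}v),\qquad 0\le j\le\ell,
$$
form an orbit segment of $g^\pi$. Add the intermediate $g$-iterates, $a$ iterates before, and $b$ iterates after. We get an orbit segment $x_0,\dots,x_n$ of $g$, with $n=a+\ell\pi+b$, such that
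\begin{equation}\label{e.shadow}
\max_{0\le j\le n/2}\Big(d\big(x_j,g^j(x)\big)+d\big(x_{n-j},g^{-j}(y)\big)\Big)\longrightarrow0
\qquad\text{as }\ell\to\infty.
\end{equation}
Thus $x_0\to x$, $x_n\to y$, and $\frac1n\sum_{j<n}\delta_{x_j}\to\mu_P$. The same construction at $Q$ gives segments $y_0,\dots,y_m$, for $m$ in an arithmetic progression, with $y_0\to y$, $y_m\to x$, and $\frac1m\sum_{j<m}\delta_{y_j}\to\mu_Q$. Let $n,m\to\infty$ in such a way that $n/(n+m)\to t$.

Fix disjoint closed balls centered at $x$ and $y$ that miss the compact set $\Gamma\setminus\{x,y\}$. By \eqref{e.shadow} and its analogue at $Q$, for large $n,m$ the two segments meet these balls only at their endpoints. Cutting off small translations in charts, we obtain diffeomorphisms $h$, supported in the two balls and $C^1$-converging to the identity, with $h(x_n)=y_0$ and $h(y_m)=x_0$. Then
$$
x_0,\dots,x_{n-1},\,y_0,\dots,y_{m-1}
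$$
is a periodic orbit of $h\circ g$, and its measure converges to $t\mu_P+(1-t)\mu_Q$.
\end{proof}

\begin{Prop}\label{p.orbits}
Let $f\in\cR$, let $P\ne Q$ be periodic orbits in a homoclinic class $H$ of $f$, and let $t\in(0,1)$. Then $f$ has periodic orbits $X_k$ such that
$$
\mu_{X_k}\to t\mu_P+(1-t)\mu_Q,
$$
and every neighborhood of $H$ contains $X_k$ for all large $k$.
\end{Prop}

\begin{proof}
By symmetry we may assume $\ind(P)\ge\ind(Q)$. Lemma~\ref{l.hayashi} gives $g$ arbitrarily close to $f$ for which $\Wu(Q_g)$ meets $\Ws(P_g)$. The dimensions of these manifolds add up to at least $\dim M$, so a further small perturbation makes them transverse at a point of intersection. By {\bf R3)}, $\Wu(Q)$ and $\Ws(P)$ have a transverse intersection for $f$ itself. It persists under perturbation. Hence a second application of Lemma~\ref{l.hayashi} gives $g$ arbitrarily close to $f$ for which $P_g,Q_g$ form a cycle. As $g\to f$ we have $\mu_{P_g}\to\mu_P$ and $\mu_{Q_g}\to\mu_Q$, so Lemma~\ref{l.closing} and {\bf R2)} provide periodic orbits $X_k$ of $f$ with the required limit measure.

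Fix $p\in P$. Since $t>0$, we have $d(p,X_k)\to0$. If $z$ is an accumulation point of a sequence $z_k\in X_k$, then segments of the orbits $X_k$ give pseudo-orbits from $p$ to $z$ and from $z$ to $p$ with arbitrarily small jumps. So $z\in H$ by {\bf R1)}, which proves the last assertion.
\end{proof}

\section{Main argument: a convex set of limit measures}\label{s.main}

Let $f\in\cR$, let $H$ be as in Theorem~\ref{t.main}, and put $i=\dim E$. Denote by $\cP$ the set of periodic orbits in $H$ of index $i$ or $i+1$, and define
$$
\cC=\overline{\{\mu_P:P\in\cP\}},
\qquad
\chi(\mu)=\int\log\|Df|_F\|\,d\mu .
$$
Since $F$ is a line bundle, Birkhoff's theorem shows that $\chi(\mu)$ is a Lyapunov exponent of $\mu$ whenever $\mu$ is ergodic. Theorem~\ref{t.main} is therefore contained in the following statement.

\begin{Thm}\label{t.generic}
The compact set $\cC_0=\{\mu\in\cC:\chi(\mu)=0\}$ is non-empty, and a generic measure in $\cC_0$ is ergodic and has support $H$.
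\end{Thm}

We use two classical properties of a dominated splitting over a compact invariant set $\Lambda$ of a $C^1$ diffeomorphism $T$.

\begin{description}
\item[D1)] The splitting is continuous, and it extends to a dominated splitting over the maximal invariant set of a compact neighborhood of $\Lambda$. See \cite[Appendix B.1]{BDV}.
\item[D2)] (Plaque families.) If the splitting is $V\oplus W$, there are embedded $C^1$ discs $D(x)$, $x\in\Lambda$, centered at $x$, with $T_xD(x)=V_x$, and depending continuously on $x$ in the $C^1$ topology, such that $T(D_r(x))\subset D(T(x))$ for some $r>0$ and all $x\in\Lambda$. Here $D_r(x)$ is the ball of radius $r$ about $x$ for the induced Riemannian metric of $D(x)$. See \cite[Theorem 5.5]{HPS}.
\end{description}

\subsection{Homoclinic relations from convergence of measures}

The next lemma holds for every $C^1$ diffeomorphism $f$. We write $a^+=\max(a,0)$.

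\begin{Lm}\label{l.link}
Let $V\oplus W$ be a dominated splitting over a compact $f$-invariant set $\Lambda$, and let $\lambda(\cdot)$ denote the largest Lyapunov exponent along $V$ of a periodic orbit in $\Lambda$. Let $P\neq Q$ and $X_1,X_2,\dots$ be hyperbolic periodic orbits in $\Lambda$ with $\mu_{X_k}\to t\mu_P+(1-t)\mu_Q$, where $t\in(0,1)$. Suppose that
$$
\ind(P)=\dim V\qquad\text{and}\qquad t\lambda(P)+(1-t)\lambda(Q)<0.
$$
Then $\Ws(X_k)$ has a transverse intersection with $\Wu(P)$ for all large $k$.
\end{Lm}

\begin{proof}
We look for a point of $X_k$ that is close to $P$ and has a stable disc of uniform size.

By domination, $V$ is the stable bundle over $P$, so $\lambda(P)<0$. Hence, whatever the sign of $\lambda(Q)$, there is $c>0$ with $t\lambda(P)+(1-t)\lambda(Q)^++c<0$. For $N\ge1$ consider
$$
T=f^N,\qquad \psi(x)=\frac1N\log\|DT|_{V_x}\|+c\quad(x\in\Lambda).
$$
As $N\to\infty$, the continuous function $\psi$ tends to $\lambda(P)+c$ on $P$ and to $\lambda(Q)+c$ on $Q$. Fix $N$ so large that
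\begin{equation}\label{e.negative}
t\int\psi\,d\mu_P+(1-t)\int\psi^+\,d\mu_Q<0 .
\end{equation}
With Birkhoff sums taken for $T$, let
$$
Z=\{x\in\Lambda:\ S_n\psi(x)\le0\ \text{ for all }n\ge1\}.
$$

\emph{Every open neighborhood $U$ of $P$ meets $Z\cap X_k$ for all large $k$.} We may assume that $U\cap Q=\emptyset$. Take a continuous function $\theta\colon\Lambda\to[0,1]$ that equals $1$ on $P$ and vanishes outside $U$. The maximal ergodic theorem states that $\int_{\Lambda\setminus Z}\psi\,d\nu\ge0$ for every $T$-invariant measure $\nu$ on $\Lambda$. If $U$ misses $Z\cap X_k$, then $\theta=0$ on $Z\cap X_k$, and therefore
$$
0\le\int_{\Lambda\setminus Z}\psi\,d\mu_{X_k}
\le\int\big(\theta\psi+(1-\theta)\psi^+\big)\,d\mu_{X_k}.
$$
The last integral converges to the left side of \eqref{e.negative}. So this can happen only for finitely many $k$.

\emph{Points of $Z$ have stable discs of uniform size.} Take the discs given by {\bf D2)} for $T$. By uniform continuity we can reduce $r$ so that, for every $x\in\Lambda$, the derivative of $T$ along $D_r(x)$ has norm at most
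$$
e^{Nc/2}\,\|DT|_{V_x}\|=e^{N(\psi(x)-c/2)}.
$$
For $x\in Z$, induction on $n$ gives
$$
T^n(D_r(x))\subset D_{r_n}(T^n(x)),
\qquad
r_n=r\,e^{N(S_n\psi(x)-nc/2)}\le r\,e^{-Nnc/2}.
$$
In particular, if $x\in Z\cap X_k$, then $D_r(x)$ is a submanifold of $\Ws(X_k)$.

Finally, for $p\in P$ the disc $D_r(p)$ meets $\Wu(P)$ transversely at $p$. By continuity of the discs, $D_r(x)$ has a transverse intersection with $\Wu(P)$ for all $x\in\Lambda$ in some neighborhood $U$ of $P$. For large $k$ we can take $x\in U\cap Z\cap X_k$, and the lemma follows.
\end{proof}

\subsection{Convexity and end of the proof}

We return to $f\in\cR$ and the class $H$. By domination, over a periodic orbit $P\subset H$ the exponents along $E$ are smaller than $\chi(\mu_P)$ and those along $G$ are larger. Consequently, for $P\in\cP$:
\begin{itemize}
\item $\chi(\mu_P)$ is the largest exponent along $E\oplus F$;
\item $\chi(\mu_P)<0$ if $\ind(P)=i+1$, and $\chi(\mu_P)>0$ if $\ind(P)=i$;
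\item all exponents along $G$ are positive.
\end{itemize}

\begin{Prop}\label{p.convex}
The set $\cC$ is convex.
\end{Prop}

\begin{proof}
It is enough to show that $\mu=t\mu_P+(1-t)\mu_Q$ belongs to $\cC$ for distinct $P,Q\in\cP$ and $t\in(0,1)$. The number $\chi(\mu)$ vanishes for at most one value of $t$, and $\cC$ is closed, so we may assume $\chi(\mu)\ne0$. Let $X_k$ be the orbits given by Proposition~\ref{p.orbits}. They are hyperbolic by {\bf R1)}. By {\bf D1)}, for large $k$ they lie in a fixed compact invariant set $\Lambda\supset H$ over which the dominated splitting $E\oplus F\oplus G$ extends.

Suppose that $\chi(\mu)<0$. After exchanging $(P,t)$ with $(Q,1-t)$ if necessary, we have $\chi(\mu_P)<0$, so $\ind(P)=i+1$. We apply Lemma~\ref{l.link} twice.
\begin{itemize}
\item Take the map $f$ and $V=E\oplus F$. Then $t\lambda(P)+(1-t)\lambda(Q)=\chi(\mu)<0$. So $\Ws(X_k)$ has a transverse intersection with $\Wu(P)$ for large $k$.
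\item Take the map $f^{-1}$ and $V=G$. For this map $P$ has index $\dim G$, and both $\lambda(P)$ and $\lambda(Q)$ are negative. So, in terms of $f$, the manifold $\Wu(X_k)$ has a transverse intersection with $\Ws(P)$ for large $k$.
\end{itemize}
Thus $X_k$ is homoclinically related to $P$ for large $k$. It has index $i+1$ and lies in $H(P)$, which equals $H$ by {\bf R1)}. Hence $X_k\in\cP$ and $\mu\in\cC$.

If $\chi(\mu)>0$, we apply the preceding paragraph to the same orbits $X_k$, with $f^{-1}$ and $G\oplus F\oplus E$ in place of $f$ and $E\oplus F\oplus G$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{t.generic} and \ref{t.main}]
We apply Proposition~\ref{p.baire} with $K=H$, $T=f|_H$, and the continuous function $\varphi=\log\|Df|_F\|$. The compact set $\cC$ is convex by Proposition~\ref{p.convex}. Condition {\bf 1)} holds because periodic measures are ergodic. For {\bf 2)}, take any $P\in\cP$. The orbits homoclinically related to $P$ belong to $\cP$, and their union is dense in $H(P)=H$. Condition {\bf 3)} holds because $H$ contains saddles of both indices $i+1$ and $i$.

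This proves Theorem~\ref{t.generic}. By Baire's theorem there is an ergodic measure $\mu$ with $\supp\mu=H$ and $\chi(\mu)=0$, which proves Theorem~\ref{t.main}.
\end{proof}

\end{document}
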